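\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\T}{\mathbb{T}}

\title{Minimum Size Clustering in $O(\log\log\log n)$\\ Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-gather problem asks for a partition of $n$ points into clusters of size at least $r$ whose largest radius is as small as possible. We study it for points in $\mathbb{R}^d$ in the Massively Parallel Computation (MPC) model. Epasto, Mahdian, Mirrokni and Zhong gave a fully scalable $O(1)$-approximation that takes $O(\log^{\epsilon}n)$ rounds and $n^{1+\gamma+o(1)}d$ total space. We obtain an $O(1)$-approximation in $O(\log\log\log n)$ rounds, and an $O(\log\log n)$-approximation in $O(1)$ rounds, in the same space. Both algorithms handle outliers at no extra cost. The main tool is a constant-round procedure that forms clusters of size $r/\poly(\log n)$ without computing a ruling set.

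We also prove two lower bounds for component-stable algorithms, assuming the one-cycle versus two-cycles conjecture. When the input is a graph, $\Theta(\log\log\log n)$ rounds is optimal. When the input is Euclidean, a constant ratio in constantly many rounds is impossible even for $r=2$.
\end{abstract}

\section{Introduction}
Many uses of clustering need every cluster to be large. The standard example is anonymization, where a user is hidden among the other members of a cluster. The $r$-gather problem~\cite{Agg10,Arm11} captures this requirement. It prescribes a minimum cluster size and leaves the number of clusters free. That number can be linear in the input size, so a parallel algorithm cannot collect the centers on one machine.

Epasto, Mahdian, Mirrokni and Zhong~\cite{EMMZ22} gave the first fully scalable MPC algorithm for high-dimensional $r$-gather. It has ratio $O(\log(1/\epsilon)/\sqrt\gamma)$ and takes $O(\frac{\log(1/\epsilon)}{\gamma}\log^\epsilon n\log\log n)$ rounds with total space $n^{1+\gamma+o(1)}d$. To our knowledge, it is still the fastest constant approximation. Bhore, Filtser, Oh, Shin and Singh~\cite{BFOSS26} recently carried the method over to doubling metrics, where they obtain ratio $O(\log\log\log n)$ in $O((\log\log n)^2)$ rounds.

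Both papers take the centers from a ruling set of a near neighbor graph, building on~\cite{KPP20}. This step is the bottleneck. No $\poly(\log\log n)$-round algorithm is known for ruling sets with constant domination distance; see~\cite{CKP26}. For Euclidean points, constant-round ruling sets are known in low dimension, but in high dimension they lose a factor $O(\log n/\log\log n)$ in distance~\cite{CGGJ25}. Ruling sets have recently been avoided for $k$-median and $k$-means~\cite{CJJLW26}, whose objectives are sums and whose clusters have no size constraint. In this paper we show that $r$-gather needs ruling sets only on graphs of polylogarithmic degree.

\subsection{The Model}
\paragraph{Massively Parallel Computing.}
The input is spread over machines with $O(n^\delta)$ words of memory each. In a round, every machine computes locally and then sends and receives as much data as its memory holds. An algorithm is \emph{fully scalable} if it works for every constant $\delta\in(0,1)$. The constants in our round bounds depend on $\delta$.

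\paragraph{Conditional lower bounds.}
The \emph{one-cycle versus two-cycles conjecture} says that, for every $\delta<1$, polynomially many machines cannot distinguish an $n$-cycle from two $n/2$-cycles in $o(\log n)$ rounds. Following~\cite{GKU19,CDP21}, our lower bounds apply to \emph{stable} algorithms, in which the output at a vertex or point depends only on its connected component and on shared randomness. The precise definitions are in Section~\ref{sec:lb}.

\subsection{Problems and Our Results}
\paragraph{$r$-Gather and its variants.}
The input is a set $P\subset\mathbb{R}^d$ of $n$ points. As in~\cite{EMMZ22}, its aspect ratio is at most $\poly(n)$. A solution of \emph{$r$-gather with $k$ outliers} consists of disjoint clusters, each with a center and at least $r$ points, that cover all but at most $k$ points. Its cost is the largest distance from a clustered point to its center, and $\rho^*$ denotes the optimal cost. The case $k=0$ is $r$-gather. In the \emph{total $z$-th power distance cost} variant there are no outliers, and the cost is the sum of the $z$-th powers of these distances. We write $\rho_r(p)$ for the least radius within which $p$ has $r$ points of $P$, counting $p$.

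\paragraph{MPC algorithms.}
Let $\gamma\in(0,1)$ be any constant. Each algorithm below is fully scalable, uses $n^{1+\gamma+o(1)}d$ total space, and succeeds with probability $1-O(1/n)$.

\begin{theorem}[Constant approximation]\label{thm:main}
For all $r$ and $k$, an $O(1/\sqrt\gamma)$-approximate solution of $r$-gather with $k$ outliers can be computed in $O(\log\log\log n)$ rounds.
\end{theorem}

\begin{theorem}[Constant rounds]\label{thm:const}
For all $r$ and $k$, an $O(\gamma^{-1}\log\log n)$-approximate solution of $r$-gather with $k$ outliers can be computed in $O(1)$ rounds.
\end{theorem}

Theorem~\ref{thm:main} improves Theorems 1.1--1.3 of~\cite{EMMZ22}. There, outliers require either $n^{1+\gamma+o(1)}(d+r)$ space or clusters smaller than $r$. The next result reduces the $O(\log^{1+\epsilon}n)$ rounds of their Theorem 1.4 and removes $r$ from its space bound. The ratio is still $O(r)$ for constant $\gamma$.

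\begin{theorem}[Pointwise guarantee]\label{thm:point}
In $O(\log\log\log n)$ rounds, $P$ can be partitioned into clusters of size at least $r$ so that every point $p$ is within distance $O(\rho_r(p)/\gamma)$ of its center. For every constant $z\ge1$, this is an $O(r/\gamma^z)$-approximation for the total $z$-th power distance cost.
\end{theorem}

\paragraph{Lower bounds.}
One would like a constant ratio and constantly many rounds together. We give evidence that this is impossible, using the following two problems.

In the \emph{fixed-radius problem with ratio $\alpha$}, the input is $P$, $r$ and a radius $R$. A point $p$ is \emph{dense} if $\rho_r(p)\le R$. The goal is to cover all dense points by disjoint clusters of size at least $r$ and diameter at most $\alpha R$. Our algorithms solve this problem for $O(\log n)$ values of $R$.

Its analogue on graphs is \emph{$\beta$-gathering}. The input is a graph of maximum degree $\Delta$, and each vertex may name a center within distance $\beta$. Every vertex of degree $\Delta$ must name a center, and every named center must be named by at least $\Delta$ vertices.

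\begin{theorem}[Lower bounds]\label{thm:lb}
Assume the one-cycle versus two-cycles conjecture, and allow any polynomial total space.
\begin{enumerate}
\item For every constant $\beta$, no stable algorithm solves $\beta$-gathering on forests in $o(\log\log\log n)$ rounds. For a sufficiently large constant $\beta$, a stable algorithm solves it on all graphs in $O(\log\log\log n)$ rounds.
\item For every constant $\alpha$, no stable algorithm solves the fixed-radius problem with ratio $\alpha$ in $o(\log\log^*n)$ rounds, even for $r=2$ and $d=O(\log n)$.
\end{enumerate}
\end{theorem}

For Euclidean inputs we do not close the gap between $\log\log^*n$ and $\log\log\log n$, and we prove nothing about unstable algorithms.

\subsection{Our Algorithms and Techniques}
\paragraph{Clusters of nearly the right size.}
We start from the hashing-based near neighbor graph of~\cite{EMMZ22}. A ruling set would give each center its entire neighborhood. This is more than $r$-gather needs, since a center only has to own some $r$ nearby points.

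Ignore logarithmic factors, and sample \emph{seeds} at rate $1/r$. Suppose that a seed has about $D$ points within a few hops. It then competes with at most $D/r$ other seeds for its $r$ nearest points, so it receives $r^2/D$ of them. If $D$ is large this is too little, and the seed asks for all $D$ points instead. There are two cases.
\begin{itemize}
\item Most of these points have fewer than $D/r$ claimants with the same value of $D$. Then the seed receives $r$ points.
\item Most of them have more such claimants. Each of these points sees $D/r$ seeds that own $r^2/D$ points each, and merging their shares gives $r$ points.
\end{itemize}
The value of $D$ cancels in both cases, and only $O(\log n)$ values have to be distinguished. This gives clusters of size $r/\poly(\log n)$ in $O(1)$ rounds.

\paragraph{The last polylogarithmic factor.}
After contracting these clusters, each needs only $\poly(\log n)$ others. A cluster that many others request can collect its requesters directly. What remains is a conflict graph of polylogarithmic degree. On it we simulate a distributed maximal independent set algorithm by graph exponentiation~\cite{LW10}, as was done for coloring in~\cite{CFGUZ19}. For Theorem~\ref{thm:const}, we replace exponentiation by one more hashing step at a larger radius.

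\paragraph{Lower bounds.}
Gathering does not obviously produce an independent set, so we cannot quote the lower bounds for ruling sets. We give a round elimination argument~\cite{Bra19} for a fractional problem of requests and grants. Its use of levels and a growing capacity is modeled on the ruling set bounds of~\cite{BBO22,BBKO22}. We transfer the result to MPC by the method of~\cite{GKU19,CDP21}.

\subsection{Outline of the Paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:alg} presents the graph subroutines. Section~\ref{sec:mpc} implements and combines them in the MPC model. Section~\ref{sec:lb} proves the lower bounds.

\section{Further Notation and Preliminaries}\label{sec:pre}
Let $B_G(v,j)$, or just $B(v,j)$, be the set of vertices within $j$ hops of $v$ in a graph $G$. The \emph{weak diameter} of a vertex set is the largest distance in $G$ between two of its vertices. Vertices have weight $1$ unless other weights are specified. Graphs have at most $n$ vertices, and $m$ denotes the number of edges.

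\begin{definition}[Packing]
A \emph{$(b,t)$-packing} for a vertex set $U$ is a family of disjoint vertex sets, called \emph{groups}, each of weight at least $b$ and weak diameter at most $t$, such that every vertex of $U$ is within distance $t$ of some group.
\end{definition}

To \emph{extend} a packing by $j$, we add every ungrouped vertex within distance $j$ of a group to a nearest group. Weak diameters grow by at most $2j$.

Let $\ell=\lceil c_0\log n\rceil$ for a large constant $c_0$. By Chernoff bounds, the following hold for a sum of independent indicators, except with probability $n^{-20}$. If $\mu\ge\ell/2$ and the mean is at least $\mu$, the sum is at least $\mu/2$. If $\mu\ge\ell/2$ and the mean is at most $\mu$, the sum is at most $2\mu$. We write ``w.h.p.''\ for probability $1-O(n^{-10})$, and $\widetilde O$ hides factors polylogarithmic in $n$.

We use two known algorithms for the LOCAL model on graphs of maximum degree $\Delta$. A maximal independent set can be found w.h.p.\ in $O(\log\Delta)+\poly(\log\log n)$ rounds, with $\poly(\log n)$ random bits per vertex~\cite{Gha16,RG20}. An independent set that is within distance $O(\log\Delta)$ of every vertex can be found deterministically in $O(\log\Delta+\log^*n)$ rounds, by running the ruling set algorithm of~\cite{AGLP89} on the $O(\Delta^2)$-coloring of~\cite{Lin92}.

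\section{Algorithms for Gathering in Graphs}\label{sec:alg}
We first describe the subroutines without reference to the MPC model.

\subsection{Contracting a Packing}
\begin{lemma}\label{lem:contract}
Let $G$ be unweighted, and suppose $|B_G(u,2)|\ge r$ for all $u\in U$. Given a $(b,t)$-packing for $U$ with $b$ a positive integer, we can build a graph $G'$ with at most $m$ edges and the following properties, without knowing $U$.
\begin{enumerate}
\item The vertices of $G'$ are disjoint vertex sets of $G$, called \emph{chunks}, of size in $[b,2b)$ and weak diameter at most $3t+4$. The weight of a chunk is its size.
\item Every $u\in U$ lies in a chunk $[u]$, and $B_{G'}([u],2)$ has weight at least $r$.
\item A $(b',t')$-packing of $G'$ for $\{[u]:u\in U\}$ gives a $(b',(t'+1)(3t+5))$-packing of $G$ for $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the packing by $t+2$, and split every group into chunks of size in $[b,2b)$. Join two chunks if $G$ has an edge between them. This gives the first property. For $u\in U$, all of $B_G(u,2)$ is covered by chunks, and these chunks lie in $B_{G'}([u],2)$. Finally, vertices in chunks at distance at most $t'$ in $G'$ are at distance at most $(t'+1)(3t+4)+t'$ in $G$.
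\end{proof}

\subsection{Gathering up to a Polylogarithmic Factor}
Algorithm~\ref{alg:one} is the main new step. It builds a fractional assignment $x$ of vertices to \emph{collectors} and then rounds it. Values of $x$ that are not specified are zero.

\begin{algorithm}[ht]
\small
\caption{Approximate Gathering}\label{alg:one}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} An unweighted graph $G$ and an integer $q\le n$. If $q\le\ell^4$, return all singletons.
\STATE Call $s$ \emph{eligible} if $|B(s,4)|\ge q$. For eligible $s$, let $D(s)$ be the largest power of two that is at most $\min(|B(s,8)|,q^2)$. Fix $N(s)\subseteq B(s,4)$ of size $q$ and $M(s)\subseteq B(s,8)$ of size $D(s)$.
\STATE Make each eligible vertex a \emph{seed} independently with probability $\ell/q$.
\STATE Let $\nu(y)$ count the seeds $s$ with $y\in N(s)$. For a seed $s$, set $a(y,s)=1/\nu(y)$ if $y\in N(s)$ and $a(y,s)=0$ otherwise. Then add $1$ to $a(s,s)$.
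\STATE For each power of two $D\in(q/2,q^2]$, let $S_D(u)$ be the set of seeds $s$ with $D(s)=D$ and $u\in M(s)$. Call $(u,D)$ \emph{crowded} if $|S_D(u)|\ge D/q$.
\STATE Call a seed $s$ \emph{free} if $(u,D(s))$ is crowded for at most half of the vertices $u\in M(s)$. For free $s$ and $y\in M(s)$, set $x(y,s)=1/|S_{D(s)}(y)|$.
\STATE Make each crowded pair $(u,D)$ a \emph{hub} independently with probability $\ell/D$. For a hub, set $x(y,(u,D))=\sum_{s\in S_D(u)}a(y,s)$.
\STATE The collectors are the free seeds and the hubs. Independently, each vertex $y$ joins at most one collector, choosing $c$ with probability $x(y,c)/(5\ell)$. Return one group for each collector.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:one}
W.h.p., Algorithm~\ref{alg:one} returns a $(q/\ell^4,24)$-packing for $U=\{v:|B(v,2)|\ge q\}$.
\end{lemma}
\begin{proof}
We may assume $q>\ell^4$. For $v\in U$, all vertices of $B(v,2)$ are eligible. Hence the following events hold w.h.p.
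\begin{enumerate}
\item[(a)] For every $v\in U$, the ball $B(v,2)$ contains a seed.
\item[(b)] For every eligible $s$, the ball $B(s,8)$ contains at most $2\ell|B(s,8)|/q$ seeds.
\item[(c)] For every seed $s$, at most $2\ell$ hubs have the form $(u,D(s))$ with $u\in M(s)$. If $s$ is not free, there is at least one.
\end{enumerate}
For (c), condition on the seeds. The expected number of such hubs is at most $\ell$, and it is at least $\ell/2$ if $s$ is not free.

We first claim that every seed $s$ satisfies
\begin{equation}\label{eq:share}
\sum_y a(y,s)\ge\frac{q^2}{4\ell D(s)}.
\end{equation}
If $|B(s,8)|>q^2$, then $D(s)>q^2/2$, and the term $a(s,s)\ge1$ suffices. Otherwise $|B(s,8)|<2D(s)$. Every seed $s'$ for which $N(s')$ meets $N(s)$ lies in $B(s,8)$. So (b) gives $\nu(y)\le4\ell D(s)/q$ for each of the $q$ vertices $y\in N(s)$, which proves~\eqref{eq:share}.

Next, every collector $c$ has $\sum_yx(y,c)\ge q/(4\ell)$. A free seed $s$ receives more than $q/D(s)$ from each of at least $D(s)/2$ vertices, so it receives at least $q/2$. By~\eqref{eq:share}, a hub $(u,D)$ receives at least
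\[
\frac Dq\cdot\frac{q^2}{4\ell D}=\frac q{4\ell}.
\]

Every vertex $y$ has $\sum_cx(y,c)\le5\ell$. Indeed, it gives at most $1$ to free seeds for each of the at most $\ell$ values of $D$. Since $\sum_sa(y,s)\le2$, event (c) shows that it gives at most $4\ell$ to hubs. The last line of the algorithm is therefore well defined. Each collector gets at least $q/(20\ell^2)\ge\ell$ vertices in expectation, and so w.h.p.\ at least $q/(40\ell^2)\ge q/\ell^4$.

The group of a free seed $s$ lies in $B(s,8)$, and the group of a hub $(u,D)$ lies in $B(u,12)$. Thus weak diameters are at most $24$. By (a) and (c), each $v\in U$ is within distance $2$ of a free seed, or within distance $10$ of the vertex $u$ of a hub. Hence $v$ is within distance $22$ of a group.
\end{proof}

\subsection{Recovering the Polylogarithmic Factor}
\begin{algorithm}[ht]
\small
\caption{Exact Gathering of Heavy Vertices}\label{alg:two}
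\begin{algorithmic}[1]
\STATE {\bfseries Input:} An integer $\lambda\le\poly(\log n)$ and a graph $G$ whose vertex weights are at least $r/\lambda$.
\STATE Let $N(v)$ consist of $\min(\lambda,|B(v,2)|)$ vertices of $B(v,2)$, including $v$. Let $U$ be the set of vertices $v$ for which $N(v)$ has weight at least $r$.
\STATE Call $u$ \emph{popular} if $u\in N(v)$ for at least $2\lambda^2\ell$ vertices $v\in U$.
\STATE Each $v\in U$ with a popular vertex in $N(v)$ independently picks one of them uniformly at random. The vertices that pick $u$ form a group. Let $F$ be the union of these groups.
\STATE Let $W=\{v\in U:N(v)\cap F=\emptyset\}$. The \emph{conflict graph} on $W$ joins $v$ and $v'$ if $N(v)\cap N(v')\ne\emptyset$.
\STATE Compute a maximal independent set $I$ of the conflict graph, and add the groups $N(v)$ for $v\in I$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:two}
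In Algorithm~\ref{alg:two}, $U$ is the set of vertices $v$ for which $B(v,2)$ has weight at least $r$. W.h.p.\ the groups form an $(r,4)$-packing for $U$. The conflict graph has maximum degree at most $2\lambda^3\ell$.
\end{lemma}
\begin{proof}
Any $\lambda$ vertices have weight at least $r$, which gives the first claim. A popular vertex is picked at least $2\lambda\ell$ times in expectation, and so w.h.p.\ at least $\lambda$ times. Thus all groups have weight at least $r$. They are disjoint by construction, and each lies in a ball of radius $2$.

If $v\in U\setminus W$, then $N(v)$ meets $F$. If $v\in W$, then $N(v)$ meets $N(v')$ for some $v'\in I$. In both cases $v$ is within distance $2$ of a group. Finally, a vertex $v\in W$ is not in $F$, so $N(v)$ has no popular vertex. This bounds the degree.
\end{proof}

\section{Algorithms in the MPC Model}\label{sec:mpc}
\paragraph{MPC primitives.}
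Sorting and prefix sums take $O(1)$ rounds and linear space~\cite{GSZ11}. With them we can group records, count them, and copy them to the records that request them. We also use the truncated exploration of~\cite[Lemmas 4.4 and 4.5]{EMMZ22}. It lists $\min(J,|B(v,j)|)$ vertices of $B(v,j)$ for all $v$ in $O(j)$ rounds and $O((m+n)J)$ space. It also finds, for each vertex, a nearest member of a given set within $j$ hops, in $O(j)$ rounds and linear space. All these primitives are fully scalable.

\subsection{Graph Construction}
For $R>0$ and $C>1$, the hash family of Andoni and Indyk~\cite{AI06} has the following properties; see~\cite[Lemma 4.1]{EMMZ22}. Points at distance at most $R$ collide with probability at least $p_1=n^{-1/C^2-o(1)}$. Points at distance at least $c_uCR$ collide with probability at most $n^{-4}$, where $c_u$ is an absolute constant. A function can be evaluated on $P$ in $O(1)$ rounds and $n^{1+o(1)}d$ space.

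Set $C=\sqrt{5/\gamma}$, and draw $L=\lceil5\ln n/p_1\rceil=n^{\gamma/5+o(1)}$ functions. Each partitions $P$ into \emph{buckets}. As in~\cite{EMMZ22}, let $G_R$ join every point to the first point of each of its $L$ buckets. This graph has at most $nL$ edges. A union bound gives the following.

\begin{lemma}\label{lem:lsh}
With probability $1-O(n^{-3/2})$, every edge of $G_R$ has length at most $c_uCR$, and any two points at distance at most $R$ share a bucket. In particular, such points are within two hops in $G_R$.
\end{lemma}

\subsection{MPC Subroutines for Gathering}
\begin{lemma}\label{lem:impl}
The subroutines of Section~\ref{sec:alg} have fully scalable implementations with the following costs.
\begin{enumerate}
\item For constant $t$, Lemma~\ref{lem:contract} takes $O(1)$ rounds and $O(m+n)$ space.
\item Algorithm~\ref{alg:one} takes $O(1)$ rounds and $\widetilde O((m+n)q^2)$ space.
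\item Algorithm~\ref{alg:two} takes $O(\log\log\log n)$ rounds and $\widetilde O(m)+n^{1+o(1)}$ space.
\end{enumerate}
\end{lemma}
\begin{proof}
Contraction is one nearest-member search followed by sorting.

In Algorithm~\ref{alg:one}, exploration with $J=q^2$ gives eligibility, $D(s)$, $N(s)$ and $M(s)$. By event (c) in the proof of Lemma~\ref{lem:one}, each nonzero value $a(y,s)$ is copied to at most $2\ell$ hubs. So all remaining steps sort and aggregate $\widetilde O(nq^2)$ records.

In Algorithm~\ref{alg:two}, the same primitives with $J=\lambda$ build the conflict graph in $O(1)$ rounds. Its degree is polylogarithmic. The LOCAL algorithm for a maximal independent set therefore takes $\tau=\poly(\log\log n)$ rounds, and balls of radius $2\tau$ have $n^{o(1)}$ vertices. Every vertex draws its random bits and collects its ball of radius $\tau$ by doubling the radius $O(\log\tau)$ times. It then computes its output on one machine.
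\end{proof}

\subsection{MPC Algorithms for $r$-Gather and Its Variants}
\begin{theorem}\label{thm:fixed}
With probability $1-O(n^{-3/2})$ and in $n^{1+\gamma+o(1)}d$ total space, the fixed-radius problem can be solved by a fully scalable algorithm
\begin{enumerate}
\item with ratio $O(C)$ in $O(\log\log\log n)$ rounds, and
\item with ratio $O(C^2\log\log n)$ in $O(1)$ rounds.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G=G_R$, and let $U$ be the set of dense points. By Lemma~\ref{lem:lsh}, $|B_G(u,2)|\ge r$ for all $u\in U$. The first two steps are common to both algorithms.

\emph{Step 1: groups of size $r/n^{O(\gamma)}$.}
If $r\le2\ell L^2$, take all singletons and set $b=1$. Otherwise set $b=\lceil r/(2L^2)\rceil$. Let every point choose one of its $L$ buckets uniformly at random, and keep the groups of size at least $b$. A dense point has a bucket with at least $r/L$ points, and w.h.p.\ at least $r/(2L^2)$ of them choose it. In both cases we have a $(b,2)$-packing for $U$.

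\emph{Step 2: groups of size $r/\poly(\log n)$.}
Contract this packing to get $G'$, and set $q=\lceil r/(2b)\rceil\le\ell L^2$. Chunks have fewer than $2b$ points, so $B_{G'}([u],2)$ contains at least $q$ chunks for every $u\in U$. Run Algorithm~\ref{alg:one} on $G'$, ignoring the weights. Each resulting group contains at least $bq/\ell^4\ge r/\lambda$ points, where $\lambda=2\ell^4$. By Lemma~\ref{lem:contract}, this gives a $(\lceil r/\lambda\rceil,O(1))$-packing of $G$ for $U$.

Contract the new packing to get $G''$. Its chunks have weight at least $r/\lambda$, and $B_{G''}([u],2)$ has weight at least $r$ for $u\in U$. So far we have used $O(1)$ rounds and $n^{1+o(1)}Ld+\widetilde O(nL^5)\le n^{1+\gamma+o(1)}d$ space.

\emph{Step 3 for the first algorithm.}
Run Algorithm~\ref{alg:two} on $G''$. By Lemmas~\ref{lem:contract} and~\ref{lem:two}, we obtain an $(r,t)$-packing of $G$ for $U$ with $t=O(1)$. Extend it by $t$. The groups now cover $U$ and have Euclidean diameter at most $3tc_uCR$.

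\emph{Step 3 for the second algorithm.}
Represent each chunk of $G''$ by one of its points. For some $\kappa=O(CR)$, chunks have diameter at most $\kappa$, and adjacent chunks have representatives at distance at most $\kappa$. Compute the lists $N(v)$ as in Algorithm~\ref{alg:two}, and let $U''$ be the set of chunks whose list has weight at least $r$. It contains $[u]$ for every $u\in U$.

Let $q^*=\lambda\ell^4$. Let $\tau=O(\log\log n)$ bound both the number of rounds and the domination distance of the deterministic ruling set algorithm from Section~\ref{sec:pre}, for maximum degree $q^*$. Build the graph $G^*$ of Lemma~\ref{lem:lsh} on the representatives, with radius $R^*=4\kappa(\tau+1)$. Run Algorithm~\ref{alg:one} on $G^*$ with parameter $q^*$. Each resulting group has at least $\lambda$ chunks, and hence weight at least $r$. Let $F$ be the union of these groups, and let
\[
W=\{v\in U'':\ |B_{G^*}(v,2)|<q^*\text{ and }N(v)\cap F=\emptyset\}.
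\]
Form the conflict graph on $W$ as before. Its edges have length at most $4\kappa$. So for $v\in W$, every vertex within $\tau+1$ hops of $v$ in the conflict graph lies in $B_{G^*}(v,2)$. In particular, the conflict graph has degree below $q^*$. In $O(1)$ rounds, $v$ lists $B_{G^*}(v,2)$ and fetches, for each vertex in it, the list $N(\cdot)$ and whether it belongs to $W$. Then $v$ simulates the ruling set algorithm locally. Add the group $N(v)$ for each $v$ in the ruling set.

All the groups together form an $(r,24)$-packing of $G^*$ for $U''$. Each new group has weak diameter at most $2$ in $G^*$. A vertex of $U''$ with $|B_{G^*}(v,2)|\ge q^*$ is handled by Lemma~\ref{lem:one}. Every other vertex of $U''$ is within Euclidean distance $R^*$ of $F$ or of the ruling set, and so within two hops of a group. Extending by $24$ covers $U''$ by clusters of diameter $O(CR^*)=O(C^2R\log\log n)$.
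\end{proof}

Below we assume $2\le r\le n$ and $k<n$, since the other feasible cases are trivial. Let $R_i=2^iR_0$ be $O(\log n)$ scales, the first at most the smallest distance in $P$ and the last at least the largest. We run Theorem~\ref{thm:fixed} at all scales in parallel. Let $\alpha$ be its ratio, and let $\mathcal Q_i$ be its output at scale $R_i$. Any point of a cluster serves as its center.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:const}]
Return $\mathcal Q_i$ for the least $i$ at which at most $k$ points are uncovered. Every point clustered by an optimal solution has $r$ points within distance $2\rho^*$. It is therefore dense whenever $R_i\ge2\rho^*$, and also at the last scale. Since $R_0\le2\rho^*$, the chosen scale is at most $4\rho^*$, and the cost is at most $4\alpha\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Take $\alpha=O(C)$. Keep a cluster of $\mathcal Q_i$ if it meets no cluster of any $\mathcal Q_j$ with $j<i$. The kept clusters are disjoint. Let $i(p)$ be the least $i$ with $R_i\ge\rho_r(p)$. Then $R_{i(p)}\le2\rho_r(p)$, and $\mathcal Q_{i(p)}$ covers $p$.

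If $p$ lies in a kept cluster, its scale is at most $R_{i(p)}$, so $p$ is within $2\alpha\rho_r(p)$ of the center. Otherwise, start at the cluster of $p$ in $\mathcal Q_{i(p)}$, and repeatedly pass to an intersecting cluster of smaller scale. This ends at a kept cluster whose center is within $\alpha\sum_{j\le i(p)}R_j\le4\alpha\rho_r(p)$ of $p$.

The algorithm does not follow this chain. It finds the least $j$ for which $B_{G_{R_j}}(p,2)$ contains a kept center, and assigns $p$ to that center. This takes $O(1)$ rounds. We have $R_j\le8\alpha\rho_r(p)$, so the distance is at most $2c_uCR_j=O(\rho_r(p)/\gamma)$. The claim about total cost follows from $\sum_p\rho_r(p)^z\le2^{2z+1}r\cdot\OPT$, where $\OPT$ is the optimal total cost~\cite[Lemma 3.10]{EMMZ22}.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
We first prove an unconditional lower bound on the locality of $\beta$-gathering. We then derive the two parts of Theorem~\ref{thm:lb}.

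\subsection{Gathering on Trees}
Fix an integer $\beta\ge1$, and set $\Lambda=2\beta$ and $s=(\Lambda+1)\Delta$. Let $\T$ be the infinite $\Delta$-regular tree, with a proper edge coloring by $\Delta$ colors. We handle identifiers by the ID graph method of~\cite{BCG22}. An \emph{ID graph} is a simple graph $H$, with edges colored by $\Delta$ colors, in which every vertex meets every color and every set of at least $|V(H)|/s$ vertices spans an edge of every color.

A \emph{labeling} is a color-preserving homomorphism $\T\to H$. Any labeling of a finite subtree extends to $\T$, and extensions into different branches can be combined freely. If $H$ has girth greater than $2j$, labels are distinct within every ball of radius $j$. The \emph{$t$-view} of a vertex is its labeled ball of radius $t$. A \emph{$t$-round algorithm} maps $t$-views to outputs and must be correct for every labeling.

\begin{lemma}\label{lem:id}
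For all $\Delta\ge2$ and $g\ge3$, there is an ID graph with girth greater than $g$ and $\Delta^{O(g)}$ vertices.
\end{lemma}
\begin{proof}
Let $\eta=128s^2$, $N_0=32s(\Delta\eta)^g$ and $z=N_0/(4s)$. Take $N_0$ vertices. Independently for each pair, add at most one edge, using each color with probability $\eta/N_0$. A given set of $z$ vertices misses a given color with probability at most $\exp(-\eta z^2/(4N_0))=e^{-2N_0}$. The expected number of cycles of length at most $g$ is at most $(\Delta\eta)^g\le N_0/16$. So in some outcome every set of $z$ vertices spans every color, and there are at most $N_0/4$ short cycles.

Delete a vertex from each short cycle. Then repeatedly delete a vertex that misses some color. The vertices deleted for one color span no edge of that color, so this removes fewer than $\Delta z\le N_0/4$ vertices. At least $N_0/2\ge sz$ vertices remain.
\end{proof}

\begin{definition}
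In the problem $\Pi(K,c)$, each vertex $v$ outputs a \emph{level} $h(v)\in\{0,\dots,\Lambda\}$. For each neighbor $u$, it also outputs a \emph{request} $a_v(u)\in[0,\infty]$ and a \emph{grant} $f_v(u)\ge0$. The constraints are
\[
\sum_ua_v(u)\ge K,\qquad\sum_uf_v(u)\le c,\qquad h(u)\ge h(v)\ \Longrightarrow\ f_u(v)\ge a_v(u).
\]
\end{definition}

\begin{lemma}\label{lem:flow}
Let $H$ have girth greater than $2\beta$, and let $\theta>1$ satisfy $\theta^\beta<\Delta$. If $\beta$-gathering on $\T$ can be solved in $T$ rounds, then $\Pi(\theta-1,\beta)$ can be solved in $T+5\beta$ rounds.
\end{lemma}
\begin{proof}
Every vertex sends a token toward its center, one edge per step. A token waits once it arrives. Call a vertex \emph{loaded at time $i$} if it holds more than $\theta^i$ tokens after $i$ steps. No vertex is loaded at time $0$, and every named center is loaded at time $\beta$.

For $i=1,\dots,\beta$, if $u$ is not loaded at time $i-1$, add $\theta^{1-i}$ to $f_u(x)$ for each token that moves from $u$ to a neighbor $x$ in step $i$. Then $\sum_xf_u(x)\le\beta$. Call $x$ a \emph{sink} if $\sum_uf_u(x)\ge\theta-1$.

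Suppose $x$ is loaded at time $i$, and no vertex of $B(x,1)$ is loaded at time $i-1$. Then more than $\theta^i-\theta^{i-1}$ tokens enter $x$ in step $i$, so $x$ is a sink. Tracing loaded vertices backward in time from a center therefore reaches a sink in fewer than $\beta$ moves. Hence every vertex is within distance $2\beta-1$ of a sink.

Let $h(v)$ be the distance to the nearest sink. A sink requests exactly what it is granted. Any other vertex requests $\infty$ from one neighbor of lower level and $0$ from the rest. All these outputs are determined by the $(T+5\beta)$-view.
\end{proof}

\begin{lemma}[Round elimination]\label{lem:re}
Let $t\ge1$ and $K>(\Lambda+3)c$. If $\Pi(K,c)$ can be solved in $t$ rounds, then $\Pi(K-(\Lambda+3)c,(\Lambda+1)c)$ can be solved in $t-1$ rounds.
\end{lemma}
\begin{proof}
The \emph{edge view} of $uv$ is the labeling of $B(u,t-1)\cup B(v,t-1)$. Given an edge view and $0\le j\le\Lambda$, let $\sigma_{uv}(j)$ be the least value of $f_u(v)$ over all completions to a $t$-view of $u$ with $h(u)\ge j$. Let it be $\infty$ if there is no such completion, and set $\sigma_{uv}(-1)=0$. Thus $\sigma_{uv}$ is nondecreasing and takes values in $[0,c]\cup\{\infty\}$.

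Fix a $t$-view of $v$. It determines the edge views at $v$, and it can be combined with any completion at a neighbor $u$. So $\sigma_{uv}(h(v))\ge a_v(u)$. Also $\sigma_{vu}(j)\le f_v(u)$ for $j\le h(v)$. It follows that $\sum_u\sigma_{uv}(\Lambda)\ge K$, and that for every $0\le j\le\Lambda$,
\begin{equation}\label{eq:either}
\sum_u\sigma_{uv}(j-1)\ge K\qquad\text{or}\qquad\sum_u\sigma_{vu}(j)\le c.
\end{equation}

Now fix only the $(t-1)$-view of $v$. An \emph{option} for a neighbor $u$ is an extension of this view to an edge view of $uv$. Choosing one option for each neighbor, in any way, gives a $t$-view of $v$. Define
\begin{align*}
S_u(j)&=\min\{\sigma_{uv}(j):\text{options for }u\},\\
F_u(j)&=\max\{\sigma_{vu}(j):\text{options for }u\text{ with }\sigma_{uv}(j-1)<\sigma_{vu}(j)\},
\end{align*}
where the maximum of the empty set is $0$. Let $h'(v)$ be the least $j\ge0$ with $\sum_uS_u(j)\ge K-2c$. Choosing minimizing options shows that $h'(v)\le\Lambda$.

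We claim that $\sum_uF_u(j)\le c$ for $0\le j\le h'(v)$. Otherwise, let $Z$ be an inclusion-minimal set of neighbors with $\sum_{u\in Z}F_u(j)>c$. On $Z$ choose options attaining $F_u(j)$, and outside $Z$ choose options attaining $S_u(j-1)$. The second alternative in~\eqref{eq:either} then fails.

We show that the first fails too. The neighbors outside $Z$ contribute less than $K-2c$ to $\sum_u\sigma_{uv}(j-1)$, because $j-1<h'(v)$. Fix $z\in Z$. The neighbors in $Z\setminus\{z\}$ contribute at most $\sum_{u\in Z\setminus\{z\}}F_u(j)\le c$. Finally, $\sigma_{zv}(j-1)<F_z(j)$, so this last term is finite and hence at most $c$. The total is less than $K$, which proves the claim.

The new algorithm outputs the level $h'(v)$ and
\[
f'_v(u)=\max_{0\le j\le h'(v)}F_u(j),\qquad
a'_v(u)=\begin{cases}S_u(h'(v))&\text{if }S_u(h'(v))>f'_v(u),\\0&\text{otherwise.}\end{cases}
\]
By the claim, $\sum_uf'_v(u)\le(\Lambda+1)c$. Hence $\sum_ua'_v(u)\ge K-2c-(\Lambda+1)c$.

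It remains to check an edge $uv$ with $h'(u)\ge h'(v)$ in an actual labeling. Let $\mu=\max(f'_u(v),f'_v(u))$. We show by induction that $\sigma_{uv}(j),\sigma_{vu}(j)\le\mu$ for $-1\le j\le h'(v)$. The case $j=-1$ is trivial. For $j\ge0$, either $\sigma_{vu}(j)\le\sigma_{uv}(j-1)\le\mu$, or the actual edge view is an option counted in $F_u(j)$, and then $\sigma_{vu}(j)\le f'_v(u)$. The same argument applies at $u$, since $j\le h'(u)$. So if $a'_v(u)>0$, then
\[
f'_v(u)<a'_v(u)\le\sigma_{uv}(h'(v))\le\mu.
\]
This forces $\mu=f'_u(v)$, and thus $f'_u(v)\ge a'_v(u)$.
\end{proof}

\begin{theorem}\label{thm:local}
For every $\beta$ there is $c_\beta\in(0,1/2]$ such that the following holds for all large $\Delta$ and every ID graph of girth greater than $2\beta$. No algorithm solves $\beta$-gathering on $\T$ in at most $c_\beta\log\Delta$ rounds.
\end{theorem}
\begin{proof}
First, $\Pi(K,c)$ with $K>c$ has no $0$-round algorithm. In such an algorithm, every label has an edge color $i$ on which its request exceeds its grant. Classify the labels by their level and by one such $i$. There are at most $s$ classes, so some class with color $i$ spans an edge of color $i$. Its two ends have the same level. Each must grant at least what the other requests, and each requests more than it grants. This is impossible.

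Now suppose that $T$ rounds suffice for $\beta$-gathering. Let $\theta=\Delta^{1/\beta}/2$, $t=T+5\beta$ and $c_j=\beta(\Lambda+1)^j$. Apply Lemma~\ref{lem:flow}, and then apply Lemma~\ref{lem:re} repeatedly. After $j$ applications the parameters are $(K_j,c_j)$, where
\[
K_j=\theta-1-(\Lambda+3)\sum_{i<j}c_i\ge\theta-1-3c_j.
\]
If $\theta-1>4c_t$, then all $t$ applications are valid and $K_t>c_t$, a contradiction. Hence $\Delta^{1/\beta}/2\le4\beta(2\beta+1)^{T+5\beta}+1$.
\end{proof}

\subsection{Graph Inputs in the MPC Model}
We use the definition of stability from~\cite{CDP21}. Vertices have identifiers, which need to be distinct only within each component. They also have globally distinct names, used only for communication. An algorithm is \emph{stable} if the output of $v$ is a function of $v$, its component with the identifiers, the number of vertices, the maximum degree, and a shared random seed. On $n$-vertex inputs it must be correct with probability $1-O(1/n)$.

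\begin{lemma}[{\cite{GKU19}; see also~\cite{CDP21}}]\label{lem:st}
Consider the following problem on an $n$-vertex graph with two marked vertices $s,t$. With high probability, the answer must be yes if $s$ and $t$ are the ends of a component that is a path with at most $T$ edges, and no if they lie in different components. Let $T=T(n)\to\infty$ with $T\le\log\log n$. Under the one-cycle versus two-cycles conjecture, this problem cannot be solved in $o(\log T)$ rounds with polynomially many machines.
\end{lemma}

In this problem we may delete all vertices of degree above $2$, and we may assume that $s$ and $t$ have degree $1$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}, part 1]
For the upper bound, run Algorithm~\ref{alg:one} with $q=\Delta$ and contract. Then run Algorithm~\ref{alg:two} with $r=\Delta$ and $\lambda=\ell^4$, and extend the resulting packing. Each group names one of its vertices as the center. This algorithm is stable if ties are broken by identifiers and random bits are read from the seed by identifier.

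For the lower bound, let $A$ be a stable algorithm that takes $o(\log\log\log n)$ rounds. Given an $n$-vertex instance of Lemma~\ref{lem:st}, set
\[
N=n\lceil\log n\rceil,\qquad\Delta=2^{\lfloor\sqrt{\log\log N}\rfloor},\qquad T=\lfloor c_\beta\log\Delta\rfloor,\qquad\rho=T+2\beta+1.
\]
Take $H$ from Lemma~\ref{lem:id} with girth greater than $2\rho$. Let $\mathcal F$ be the set of labeled balls of radius $\rho$ in $\T$, viewed as finite trees with identifiers. Each has at most $(\log N)^{1/2+o(1)}$ vertices, and $|V(H)|\le\poly(\log N)$. So $|\mathcal F|=N^{o(1)}$. With probability at least $1/2$, the seed is \emph{good}: $A$ is correct on every tree of $\mathcal F$, padded with isolated vertices to size $N$. This union bound over instances is as in~\cite{CKP19}.

A \emph{candidate} is a pair $(Y,v),(Y',v')$ with $Y,Y'\in\mathcal F$, in which $v$ and $v'$ have the same $T$-view and are within distance $2\beta$ of the middle of their balls. For each good seed, some candidate has different outputs at $v$ and $v'$. Otherwise these outputs would define a $T$-round algorithm on $\T$. It would be correct, because the requirement at a vertex involves only outputs within distance $2\beta$. This contradicts Theorem~\ref{thm:local}.

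We use this to solve the problem of Lemma~\ref{lem:st}. By appending paths of all lengths below $T$ to $t$ in parallel trials, we may look for a path with exactly $T$ edges. Give $s$ position $0$, give $t$ position $T$, and give every other vertex a random position in $\{1,\dots,T-1\}$. Keep a vertex of position $j$ only if the positions of its neighbors are exactly those of $j-1,j+1$ that lie in $[0,T]$. The kept components are paths with monotone positions. If $s$ is not kept, the trial answers no.

For each candidate, build a forest from $Y$ as follows. A kept vertex of position $j<T$ creates a copy of the vertices at distance $j$ from $v$. The vertex $t$, if kept, creates a copy of all the vertices at distance at least $T$. Copies created by the same vertex or by adjacent vertices are joined as in $Y$. Each component is a subtree of $Y$, so its identifiers are distinct. Pad the forest to $N$ vertices and maximum degree $\Delta$ with a star and isolated vertices. Build a second forest from $Y'$ in the same way. Run $A$ on both with the same seed, and answer yes if the outputs at the copies of $v$ and $v'$ created by $s$ differ.

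If $s$ and $t$ are in different components, these two copies have identical components, and the outputs always agree. If $s$ and $t$ are the ends of a path with $T$ edges, the positions increase along it with probability at least $T^{-T}$. The two components are then $Y$ and $Y'$, and for a good seed some candidate answers yes. Running $O(T^T\log n)$ trials in parallel solves the problem in $o(\log\log\log n)=o(\log T)$ rounds. This contradicts Lemma~\ref{lem:st}.
\end{proof}

\subsection{Euclidean Inputs in the MPC Model}
The \emph{component} of a point is its connected component in the graph that joins points at distance at most $\alpha R$. A fixed-radius algorithm is \emph{stable} if there is a function $\Phi$ with the following property. On every input, with probability $1-O(1/n)$, the output is correct and the cluster of each point $p$ equals $\Phi$ applied to the seed, $n$, $r$, $R$, $p$, and the set of points in the component of $p$. The algorithms of Theorem~\ref{thm:fixed} are stable when ties and random bits are determined by coordinates and the seed.

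We need the following consequence of Linial's lower bound; compare~\cite{Nao91}. Suppose that an oriented path is $4$-colored using a shared seed and the i.i.d.\ labels within distance $\tau\le\frac13\log^*n$ of each vertex. Then, for large $n$, a given edge is monochromatic with probability at least $1/\log n$. To see this, give independent labels to $M=\lfloor\log\log n\rfloor$ identifiers. If the probability were smaller, a union bound over $M^{2\tau+2}\le\log n$ sequences would give a deterministic $\tau$-round coloring algorithm. But such an algorithm needs $\frac12\log^*M-O(1)$ rounds~\cite{Lin92}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}, part 2]
We may assume $\alpha\ge1$. Let $w=\lfloor4\alpha^2\rfloor+1$, $T=\lfloor\frac14\log^*n\rfloor$ and $r=2$. Let $d$ be a large constant times $\log n$, and let $R=2\sqrt d$. Given a graph of maximum degree $2$, label its vertices by independent uniform vectors in $\{\pm1\}^d$. A \emph{window} is the vertex set of a path with $w$ vertices, and its point is the sum of its labels. We always pad the resulting point set to size $2n$ with distant isolated points.

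By Hoeffding's inequality, w.h.p.\ any two windows whose symmetric difference has size $2j$ have squared distance between $jd$ and $4jd$. So consecutive windows are within distance $R$, and disjoint windows are farther apart than $\alpha R$. In particular, the windows of a path component form one component of the point set.

Take one labeled infinite path, and number its windows. Let $\chi(a,b)$ be the cluster that $\Phi$ gives to window $0$ when only the windows $-a,\dots,b$ are present. We claim that
\[
\Pr[\chi(a,b)\ne\chi(a,b')]\ge1/\log^2n\qquad\text{for some }a,b,b'\in[T,3T].
\]
Suppose not. By symmetry, the same then holds for changes of $a$. Let each window compute its cluster as if only $T$ windows were present on each side. Except with probability $O(T/\log^2n)$, the windows $-T,\dots,T$ obtain their clusters in a correct solution for the windows $-2T,\dots,2T$.

In a correct solution, each cluster has at least two windows and lies within $w$ consecutive ones. Mark the leftmost window of each cluster. Runs of marked windows, and runs of unmarked windows, then have length at most $w$. Color each window by its mark and by the parity of its position in its run. This is a $4$-coloring with $\tau=T+O(w)$ that fails on a given edge with probability $o(1/\log n)$. This contradiction proves the claim.

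Now take an instance of Lemma~\ref{lem:st}. In parallel, try all $a,b,b'\in[T,3T]$ and all path lengths $j\le T$. Attach a path of $a+w-1$ new vertices to $s$, and let $p$ be the window formed by $s$ and the nearest $w-1$ of them. Attach $b-j$ new vertices to $t$ in one run and $b'-j$ in another. Use the same labels and seed in both runs, and compare the two clusters of $p$.

If $s$ and $t$ are in different components, the clusters differ with probability $O(1/n)$. If they are the ends of a path with at most $T$ edges, then for some trial the clusters differ with probability at least $1/\log^2n-O(1/n)$. Polylogarithmically many parallel repetitions distinguish the two cases. An algorithm with $o(\log\log^*n)=o(\log T)$ rounds would therefore contradict Lemma~\ref{lem:st}.
\end{proof}

\end{document}
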